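\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\si}{\mathbb{S}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\oo}{\mathbb{O}}
\newcommand{\al}{\mathbb{A}}
\newcommand{\bd}{\partial\mathbb{B}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Sz}{\mathcal{S}}

\title{\bf The exact norm of the projection onto slice functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We compute, for every $1\le p\le\infty$, the norm on $L^p$ of the orthogonal projection
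onto the slice functions on the unit sphere of the quaternions. This solves a problem of
Arcozzi and Sarfatti. The proof also covers the octonions and the Clifford algebras $\rr_n$,
identifies the extremal functions, and gives the norm from $L^p$ to $L^q$. We then show that no
other projection onto the slice functions has a smaller norm, and we compute the norm on $L^p$
of the Szeg\H{o} projection.
\end{abstract}

\section{Introduction}
Slice regular functions of a quaternionic variable \cite{gs} and slice monogenic functions with
values in a Clifford algebra \cite{css} are holomorphic on each complex plane through the real
axis. On a ball centered at the origin they have a second, algebraic, property: on each sphere
$x+y\si$, where $\si$ is the sphere of imaginary units, they are of the form $a+Ib$, $I\in\si$.
Functions with this property are called slice functions \cite{gp}. They form the natural class of
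boundary data for Hardy spaces and Hankel operators in this setting, see \cite{dgs}, \cite{sarfatti}.
To pass from arbitrary data on the unit sphere $\bd$ of $\hh$ to slice data one uses the orthogonal
projection $\Pi$. Arcozzi and Sarfatti \cite{as} wrote $\Pi$ as an integral operator and proved that
its norm on $L^\infty$ is $4/3$. For $2\le p\le\infty$ they obtained the estimate
$\|\Pi\|_{p,p}\le 2\,(2/(p'+2))^{1/p'}$, where $1/p+1/p'=1$, and they posed the problem of finding
the exact value for all $p$. To our knowledge it was known only for $p=1,2,\infty$.

In this paper we solve this problem by proving that
$$
\|\Pi\|_{p,p}=2\left(\frac{2}{p+2}\right)^{1/p}\left(\frac{2}{p'+2}\right)^{1/p'},
\qquad 1\le p\le\infty .
$$
We obtain the corresponding formula for the octonions and for every Clifford algebra $\rr_n$,
$n\geq 2$, and we describe the extremal functions. We also determine the norm from $L^p$ to $L^q$,
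for which there are three different regimes. The proof reduces the question to a one parameter
family of slice functions. On this family the duality map of $L^q$, followed by the projection,
satisfies a first order differential equation, and the result comes from comparing two
solutions of this equation.

The last section contains two applications. We show that $\Pi$ has the least norm among all
projections onto the slice functions, and that the norm on $L^p$ of the Szeg\H{o} projection
onto the Hardy space is $\|\Pi\|_{p,p}/\sin(\pi/p)$. The second result combines our formula with
the theorem of Hollenbeck and Verbitsky \cite{hv} on the Riesz projection.

The composition of two duality maps is a classical tool for $\ell^p$ norms of matrices
\cite{boyd}. The closest analogue of our formula that we know concerns the projection onto the
Segal--Bargmann space, see \cite{jpr}, \cite{gk}. Its norm is computed by methods special to
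Gaussian kernels, which we do not use.

\section{Slice functions and the orthogonal projection}

Let $\al$ be one of the algebras $\hh$, $\oo$, $\rr_n$ with $n\ge2$, with its Euclidean scalar
product. Let $V\subset\al$ be the space of imaginary elements in the first two cases and the space
of 1-vectors in the third. We put
$$
d=\dim V,\qquad k=d-1\geq 1,
$$
so that $d=3$, $7$, $n$, respectively. We only use the following properties, valid for $v,w\in V$
and $a,b\in\al$:
\begin{equation}\label{cliff}
v(wa)+w(va)=-2\langle v,w\rangle a,\qquad \langle va,b\rangle=-\langle a,vb\rangle .
\end{equation}
Elements of $V$ are regarded as operators on $\al$, so $IJa$ always means $I(Ja)$. We denote by
$\si$ the unit sphere of $V$ and by $\sigma$ its invariant probability measure. By (\ref{cliff}),
each $I\in\si$ is an orthogonal operator with $I^2=-1$.

The unit sphere $\bd$ of $\rr\oplus V$ consists of the points $e^{It}=\cos t+I\sin t$. As in
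\cite{as}, we give it the probability measure $d\Sigma=\pi^{-1}d\sigma(I)\,dt$, where $I\in\si$ and
$0<t<\pi$. Functions on $\si$ and on $\bd$ take values in $\al$, and
$(g,h)=\int_\si\langle g,h\rangle\,d\sigma$. The norm of an operator from $L^p$ to $L^q$ is denoted
by $\|\cdot\|_{p,q}$.

\begin{definition}
We denote by $W$ the space of the functions $u(I)=a+Ib$ on $\si$, with $a,b\in\al$. A function
$\varphi$ on $\bd$ is a slice function if $\varphi_t(I):=\varphi(e^{It})$ belongs to $W$ for almost
every $t\in(0,\pi)$. We denote by $P$ the orthogonal projection of $L^2(\si)$ onto $W$, and by $\Pi$
the orthogonal projection of $L^2(\bd)$ onto the slice functions.
\end{definition}

For $\al=\hh$ the following formula is in \cite{as}.

\begin{proposition}\label{formula}
We have $(\Pi\varphi)_t=P\varphi_t$ and
\begin{equation}\label{P}
Pg(I)=\int_\si g(J)\,d\sigma(J)-I\int_\si Jg(J)\,d\sigma(J).
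\end{equation}
The operator $P$ commutes with the multiplication $g(I)\mapsto Ig(I)$. Moreover
$\|\Pi\|_{p,q}=\|P\|_{p,q}$ whenever $1\le q\le p\le\infty$.
\end{proposition}
\begin{proof}
Since $\int_\si I\,d\sigma=0$, the functions $a$ and $Ib$ form two orthogonal subspaces of
$L^2(\si)$, each isometric to $\al$. This gives (\ref{P}), and the formula for $\Pi$ follows from
Fubini's theorem. Multiplication by $I$ is orthogonal on $L^2(\si)$ and maps $W$ onto $W$, so it
commutes with $P$.

We use (\ref{P}) to define $P$ and $\Pi$ on $L^1$. We take the $L^q$ norm in $t$ of the inequality
$\|P\varphi_t\|_q\le\|P\|_{p,q}\|\varphi_t\|_p$ and use $q\le p$ to get
$\|\Pi\|_{p,q}\le\|P\|_{p,q}$. Functions independent of $t$ give the opposite inequality.
\end{proof}

\begin{remark}{\rm
For $q>p$ the operator $\Pi$ does not map $L^p$ into $L^q$, because it fixes the functions of $t$
alone. The operator $P$ has finite rank, and so it is bounded for all exponents.}
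\end{remark}

Given $K\in\si$ we put
$$
X=\langle I,K\rangle,\qquad \tau=\frac{1+X}{2},\qquad
\kappa_{K,\xi}(I)=\frac12(\xi-IK\xi),\quad \xi\in\al ,
$$
and we write $\E$ for the integral over $\si$ of a function of $X$. By (\ref{cliff}) we have
$\langle\xi,IK\xi\rangle=-X|\xi|^2$, hence
\begin{equation}\label{modk}
|\kappa_{K,\xi}|^2=\tau|\xi|^2,\qquad |\kappa_{-K,\xi}|^2=(1-\tau)|\xi|^2 .
\end{equation}
The density of $X$ on $(-1,1)$ is proportional to $(1-x^2)^{k/2-1}$. Thus $\tau$ has the Beta
distribution with parameters $k/2$, $k/2$, and
\begin{equation}\label{gamma}
\gamma_q:=\|\tau^{1/2}\|_q=
\left(\frac{\Gamma(k)\,\Gamma\big((k+q)/2\big)}{\Gamma(k/2)\,\Gamma(k+q/2)}\right)^{1/q},
\qquad\gamma_\infty=1 .
\end{equation}
For the quaternions $\tau$ is uniformly distributed and $\gamma_q=(2/(q+2))^{1/q}$.

\begin{definition}
An admissible family is a family of functions
$$
u_r=e^{r/2}\kappa_{K,\xi}+e^{-r/2}\kappa_{-K,\eta},\qquad r\in\rr,
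$$
where $|\xi|=|\eta|=1$ and $\langle\kappa_{K,\xi}(I),\kappa_{-K,\eta}(I)\rangle=0$ for all
$I\in\si$.
\end{definition}

The choice $\xi=\eta$ always gives an admissible family: in this case $u_0=\xi$, and the
orthogonality follows from (\ref{modk}). For every admissible family we have
\begin{equation}\label{family}
|u_r|^2=Y_r:=e^r\tau+e^{-r}(1-\tau)=\cosh r+X\sinh r,\qquad
(u_r,u_s)=\cosh\frac{r+s}{2}.
\end{equation}

\begin{lemma}\label{normal} (Normal form)
Every nonzero $u\in W$ is either of the form $\kappa_{K,\xi}$, or of the form $\lambda u_r$ with
$\lambda>0$, $r\ge0$ and $(u_s)$ an admissible family.
\end{lemma}
\begin{proof}
If $u=a+Ib$, then $|u(I)|^2=|a|^2+|b|^2+\langle v,I\rangle$ for some $v\in V$. Choose $K\in\si$
with $v=|v|K$, and put $x=u(K)$, $y=u(-K)$. Then $|x|\ge|y|$. Since $a=(x+y)/2$ and
$b=-K(x-y)/2$, we have $u=\kappa_{K,x}+\kappa_{-K,y}$. On the other hand $|u|^2$ is an affine
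function of $X$, so
$$
|u|^2=\tau|x|^2+(1-\tau)|y|^2 .
$$
By (\ref{modk}) the two summands of $u$ are orthogonal at every point. If $y=0$ we are in the first
case. Otherwise we take $\xi=x/|x|$, $\eta=y/|y|$, $e^r=|x|/|y|$ and $\lambda^2=|x||y|$.
\end{proof}

\begin{lemma}\label{zonal}
Let $w$ be a real function of $X$ such that $w\kappa_{K,\xi}$, respectively $w\kappa_{-K,\eta}$, is
integrable. Then
$$
P(w\kappa_{K,\xi})=2\E[w\tau]\,\kappa_{K,\xi},\qquad
P(w\kappa_{-K,\eta})=2\E[w(1-\tau)]\,\kappa_{-K,\eta}.
$$
\end{lemma}
\begin{proof}
Both $\kappa_{K,\xi}(J)$ and $J\kappa_{K,\xi}(J)=\frac12(J\xi+K\xi)$ are affine in $J$. The map
$J\mapsto 2\langle J,K\rangle K-J$ preserves $\sigma$ and $w$, so in the two integrals in
(\ref{P}) we may replace $J$ by $\langle J,K\rangle K$ in these affine expressions. The integrals
are then $\E[w\tau]\xi$ and $\E[w\tau]K\xi$. This proves the first formula, and the second follows on
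changing $K$ into $-K$.
\end{proof}

\section{A differential equation and its consequences}

For $1\le q<\infty$ and $r\in\rr$ we define the smooth functions
\begin{equation}\label{defdelta}
G_q(r)=\big(\E\,Y_r^{q/2}\big)^{1/q},\qquad
\delta_q(r)=r+\log\frac{\E[Y_r^{q/2-1}\tau]}{\E[Y_r^{q/2-1}(1-\tau)]}.
\end{equation}
Note that $G_q(0)=1$ and $\delta_q(0)=0$. By (\ref{family}) and Lemma \ref{zonal}, every admissible
family satisfies
\begin{equation}\label{duality}
\|u_r\|_q=G_q(r),\qquad P\big(|u_r|^{q-2}u_r\big)=\mu\,u_{\delta_q(r)}\quad
\text{for some }\mu>0 .
\end{equation}
Thus $\delta_q$ describes the duality map of $L^q$ followed by the projection. The function $G_q^q$
is a spherical function of the real hyperbolic space of dimension $d$, and equation
(\ref{spherical}) below is classical, see \cite{helgason}. We include its short proof.

\begin{proposition}\label{ode}
Let $1\le q<\infty$. Then
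\begin{equation}\label{logG}
\frac{G_q'(r)}{G_q(r)}=\frac12\tanh\frac{r+\delta_q(r)}{2},
\end{equation}
\begin{equation}\label{main}
\delta_q'(r)=q+d-2-k\,\frac{\sinh\delta_q(r)}{\sinh r}\qquad(r>0).
\end{equation}
Moreover, with the convention $\log0=-\infty$,
\begin{equation}\label{limits}
\lim_{r\to\infty}e^{-r/2}G_q(r)=\gamma_q,\qquad
\lim_{r\to\infty}(\delta_q(r)-r)=\log\frac{q+d-3}{k}.
\end{equation}
\end{proposition}
\begin{proof}
Put $s=q/2$, $Y=Y_r$, $F(r)=\E\,Y^s$ and $\theta=(r+\delta_q(r))/2$. Primes denote derivatives in
$r$. The positive numbers $m_+=e^r\E[Y^{s-1}\tau]$ and $m_-=e^{-r}\E[Y^{s-1}(1-\tau)]$ satisfy
$$
F=m_++m_-,\qquad F'=s(m_+-m_-),\qquad m_+/m_-=e^{2\theta}.
$$
Hence $F'/F=s\tanh\theta$, which is (\ref{logG}).

Next we use the identities
$$
Y''=Y,\qquad (Y')^2=Y^2-(1-X^2),\qquad X=Y'\cosh r-Y\sinh r .
$$
An integration by parts against the density of $X$ gives
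$$
(s-1)\sinh r\;\E[(1-X^2)Y^{s-2}]=k\,\E[XY^{s-1}].
$$
Therefore
\begin{equation}\label{spherical}
F''=s^2F-\frac{sk}{\sinh r}\,\E[XY^{s-1}]=s(s+k)F-k\coth r\;F' .
\end{equation}
Substituting $F'/F=s\tanh\theta$ we find
$$
\frac{\theta'}{\cosh^2\theta}+s\tanh^2\theta=s+k(1-\coth r\tanh\theta),
$$
that is
$$
\theta'=s+k\,\frac{\cosh\theta\,\sinh(r-\theta)}{\sinh r}
=s+\frac k2\left(1-\frac{\sinh\delta_q}{\sinh r}\right).
$$
Since $\delta_q'=2\theta'-1$, we obtain (\ref{main}).

Finally, $e^{-r}Y_r$ decreases to $\tau$ as $r\to\infty$. This gives the first limit in
(\ref{limits}). It also shows that the quotient in (\ref{defdelta}) tends to
$$
\frac{\E[\tau^s]}{\E[\tau^{s-1}(1-\tau)]}=\frac{k/2+s-1}{k/2}=\frac{q+d-3}{k}.
$$
The denominator on the left is infinite only for $q=1$, $d=2$, and then the limit is $0$.
\end{proof}

In the rest of this section we fix two finite exponents $\alpha>2$ and $\beta\ge1$, and we put
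$$
A=\alpha+d-2,\qquad B=\beta+d-2,\qquad \delta=\delta_\alpha,\qquad
S(r)=\frac{\sinh\delta(r)}{\sinh r}.
$$
With this notation (\ref{main}) reads $\delta'=A-kS$.

\begin{lemma}\label{mono}
On $(0,\infty)$ we have $\delta(r)>r$ and $\delta'(r)>1$. The function $S$ is strictly increasing,
and
$$
\frac Ad<S(r)<\frac{A-1}{k},\qquad \lim_{r\to0}S(r)=\frac Ad .
$$
\end{lemma}
\begin{proof}
For $r>0$ the function $Y_r^{\alpha/2-1}$ is strictly increasing in $X$. Since $X$ is symmetric,
$\E[Y_r^{\alpha/2-1}X]>0$, and so $\delta(r)>r$. Letting $r\to0$ in (\ref{main}) we get
$S(0+)=\delta'(0)=A/d$. Put
$$
T=\frac{\tanh\delta}{\tanh r}>1,\qquad D=\delta'-T .
$$
Then $D(0+)=0$ and $S'/S=D\coth\delta$. At a point where $D\le0$ we have $\delta''=-kS'\ge0$ and
$$
\frac{T'}{T}=\frac{\delta'}{\sinh\delta\cosh\delta}-\frac1{\sinh r\cosh r}
\le\coth r\left(\frac1{\cosh^2\delta}-\frac1{\cosh^2r}\right)<0 .
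$$
Thus $D'>0$ wherever $D\le0$. If $D(r_1)\le0$ for some $r_1>0$, then $D$ is negative and increasing
on the whole interval $(0,r_1)$, which contradicts $D(0+)=0$. Hence $D>0$. It follows that $S'>0$
and that $A-kS=\delta'>T>1$.
\end{proof}

We can now compare the composition $\delta_\beta\circ\delta_\alpha$ with the identity.

\begin{proposition}\label{compare}
Let $f(r)=\delta_\beta(\delta_\alpha(r))-r$ for $r>0$.
\par\noindent 1. If $AB\le d^2$, then $f\le0$.
\par\noindent 2. If $(A-1)(B-1)\ge k^2$, then $f>0$.
\par\noindent 3. In the remaining case $f$ has exactly one zero $r_*$. It is positive on $(0,r_*)$
and negative on $(r_*,\infty)$.
\end{proposition}
\begin{proof}
We apply (\ref{main}) to both exponents and obtain
$$
f'=(A-kS)\left(B-k\,\frac{\sinh(r+f)}{\sinh\delta}\right)-1=Q(S)-mf,
$$
where
$$
Q(S)=(A-kS)\left(B-\frac kS\right)-1=AB+k^2-1-k\left(\frac AS+BS\right),
$$
$$
m(r)=\frac{k\,\delta'(r)}{\sinh\delta(r)}\int_0^1\cosh(r+xf(r))\,dx>0 .
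$$
Let $M$ be a primitive of $m$ on $(0,\infty)$. It is increasing, so $e^M$ is bounded near $0$.
Since $f(0+)=0$, we have
\begin{equation}\label{integral}
e^{M(r)}f(r)=\int_0^re^{M(x)}\,Q(S(x))\,dx .
\end{equation}
The function $Q$ is strictly concave on $(0,\infty)$. Its values at the endpoints of the interval in
Lemma \ref{mono} are
\begin{equation}\label{ends}
Q\left(\frac Ad\right)=\frac{AB-d^2}{d},\qquad
Q\left(\frac{A-1}{k}\right)=\frac{(A-1)(B-1)-k^2}{A-1}.
\end{equation}

In case 1 we have $k\le\sqrt{AB}\le k+1$. The inequality between the arithmetic and geometric means
gives $Q\le(\sqrt{AB}-k)^2-1\le0$, and so $f\le0$ by (\ref{integral}).

In case 2 the same inequality gives
$$
AB=(A-1)(B-1)+(A-1)+(B-1)+1\ge k^2+2k+1=d^2 .
$$
Both values in (\ref{ends}) are then nonnegative. By strict concavity $Q(S(x))>0$ for all $x>0$, and
so $f>0$.

In case 3 the first value in (\ref{ends}) is positive and the second is negative. Hence $Q$ changes
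sign exactly once in between. Since $S$ is strictly increasing and $S(0+)=A/d$, the right hand side
of (\ref{integral}) is strictly increasing on an initial interval and strictly decreasing after it,
unless it increases for all $r$. By (\ref{limits}),
$$
\lim_{r\to\infty}f(r)=\log\frac{(A-1)(B-1)}{k^2}<0 .
$$
This excludes the last possibility and shows that $f$ changes sign exactly once.
\end{proof}

\begin{corol}\label{H}
Let
\begin{equation}\label{defH}
H(r)=\frac{G_\alpha(r)\,G_\beta(\delta_\alpha(r))}{\cosh\big((r+\delta_\alpha(r))/2\big)},
\qquad r\ge0 .
\end{equation}
Then $H(0)=1$ and $\lim_{r\to\infty}H(r)=2\gamma_\alpha\gamma_\beta$. In the three cases of
Proposition \ref{compare}, respectively, $H$ is nonincreasing, $H$ is strictly increasing, and $H$
has a strict global maximum at $r_*$.
\end{corol}
\begin{proof}
The limit follows from (\ref{limits}). By (\ref{logG}),
$$
\frac{H'}{H}=\frac{\delta'}{2}\left(\tanh\frac{\delta+r+f}{2}-\tanh\frac{\delta+r}{2}\right).
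$$
Since $\delta'>0$, the derivative $H'$ has the sign of $f$.
\end{proof}

\section{The norm of the projection}

We first compute the norm of $P$ between any two of the spaces $L^p(\si)$.

\begin{theorem}\label{pq}
Let $1<p\le\infty$ and $1\le q<\infty$. Put $\alpha=\max\{q,p'\}$ and $\beta=\min\{q,p'\}$.
\par\noindent 1. If $(q+d-2)(p'+d-2)\le d^2$, then $\|P\|_{p,q}=1$.
\par\noindent 2. If $(q+d-3)(p'+d-3)\ge(d-1)^2$, then $\|P\|_{p,q}=2\gamma_q\gamma_{p'}$.
\par\noindent 3. In the remaining case the equation $\delta_\beta(\delta_\alpha(r))=r$ has a unique
positive solution $r_*$, and
$$
\|P\|_{p,q}=H(r_*)>\max\{1,\,2\gamma_q\gamma_{p'}\}.
$$
For $q\le p$ the same statements hold for $\Pi$.
\end{theorem}
\begin{proof}
Since $(Pg,h)=(g,Ph)$, we have $\|P\|_{p,q}=\|P\|_{q',p'}$. We may therefore assume that $q=\alpha$
and $p'=\beta$. The constant functions show that $\|P\|_{p,q}\geq1$. If $\alpha\le2$, then
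$\|Pg\|_q\le\|g\|_2\le\|g\|_p$. We are then in case 1, and also in case 2 only if $\alpha=\beta=2$,
when $2\gamma_2^2=1$. So let $\alpha>2$.

We begin with the upper bound. Let $g\in L^p(\si)$ with $Pg\ne0$, and apply Lemma \ref{normal} to
$Pg$. Suppose first that $Pg=\lambda u_r$, and put $s=\delta_\alpha(r)$. By (\ref{family}) and
H\"older's inequality,
$$
\lambda\cosh\frac{r+s}{2}=(Pg,u_s)=(g,u_s)\le\|g\|_p\,G_\beta(s).
$$
Consequently
\begin{equation}\label{up1}
\|Pg\|_\alpha=\lambda G_\alpha(r)\le H(r)\,\|g\|_p .
\end{equation}
Suppose next that $Pg=\kappa=\kappa_{K,\xi}$. Then
\begin{equation}\label{holder}
\frac{|\xi|^2}{2}=(\kappa,\kappa)=(g,\kappa)\le\|g\|_p\|\kappa\|_\beta
=\|g\|_p\,|\xi|\gamma_\beta ,
\end{equation}
and so
\begin{equation}\label{up2}
\|Pg\|_\alpha=|\xi|\gamma_\alpha\le2\gamma_\alpha\gamma_\beta\,\|g\|_p .
\end{equation}
Thus $\|P\|_{p,q}\le\sup_{r\ge0}H(r)$. By Corollary \ref{H} this is the value stated in each of the
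three cases.

It remains to show that the values in cases 2 and 3 are attained. Let $\kappa=\kappa_{K,\xi}$ with
$|\xi|=1$. The bounded function $g=|\kappa|^{\beta-2}\kappa=\tau^{\beta/2-1}\kappa$ satisfies, by
Lemma \ref{zonal},
\begin{equation}\label{test}
\|g\|_p=\gamma_\beta^{\beta-1},\qquad Pg=2\gamma_\beta^\beta\,\kappa .
\end{equation}
Hence equality holds in (\ref{up2}), which settles case 2. In case 3 we take any admissible family
and put $s=\delta_\alpha(r_*)$ and $g=|u_s|^{\beta-2}u_s$. By (\ref{duality}), $Pg$ is a positive
multiple of $u_{\delta_\beta(s)}=u_{r_*}$. Moreover $(g,u_s)=\|g\|_p\|u_s\|_\beta$. Hence equality
holds in (\ref{up1}) with $r=r_*$.

The assertion about $\Pi$ follows from Proposition \ref{formula}.
\end{proof}

The case $q=p$ is the solution of the problem posed in \cite{as}.

\begin{theorem}\label{pp}
For every $1\le p\le\infty$ we have
$$
\|\Pi\|_{p,p}=\|P\|_{p,p}=2\gamma_p\gamma_{p'},
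$$
with $\gamma_p$ given by (\ref{gamma}). In particular, for the quaternions,
$$
\|\Pi\|_{p,p}=2\left(\frac{2}{p+2}\right)^{1/p}\left(\frac{2}{p'+2}\right)^{1/p'}.
$$
If $1<p<\infty$ and $p\ne2$, a function $\varphi\in L^p(\bd)$ satisfies
$\|\Pi\varphi\|_p=2\gamma_p\gamma_{p'}\|\varphi\|_p$ if and only if, for almost every $t$, either
$\varphi_t=0$ or $\varphi_t=|\kappa_{K,\xi}|^{p'-2}\kappa_{K,\xi}$ for some $K\in\si$ and
$\xi\ne0$ depending on $t$.
\end{theorem}
\begin{proof}
Let $1<p<\infty$. Since $pp'=p+p'\ge4$, we have
$$
(p+d-3)(p'+d-3)-(d-1)^2=(d-2)(p+p'-4)\ge0 ,
$$
and case 2 of Theorem \ref{pq} applies. For $p=\infty$, formulas (\ref{P}) and (\ref{modk}) give
$|Pg(I)|\le2\gamma_1\|g\|_\infty$. Formula (\ref{test}) with $\beta=1$ shows that this is sharp. The
case $p=1$ follows by duality.

By the proof of Proposition \ref{formula}, $\varphi$ is extremal for $\Pi$ if and only if almost
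every $\varphi_t$ is zero or extremal for $P$. The functions in the statement are extremal for $P$ by
(\ref{test}). Conversely, let $g\ne0$ be extremal for $P$.

If $p>2$, then $H$ is strictly increasing, so (\ref{up1}) shows that $Pg$ is not of the form
$\lambda u_r$. Hence $Pg=\kappa_{K,\xi}$ and equality holds in (\ref{holder}). This forces $g$ to be
a positive multiple of $|\kappa_{K,\xi}|^{p'-2}\kappa_{K,\xi}$, and the factor can be absorbed in
$\xi$.

If $p<2$, put $h=|Pg|^{p-2}Pg$. Then
$$
\|Ph\|_{p'}\|g\|_p\ge(Ph,g)=(h,Pg)=\|h\|_{p'}\|Pg\|_p
=2\gamma_p\gamma_{p'}\|h\|_{p'}\|g\|_p .
$$
Thus $h$ is extremal for the exponent $p'>2$, and the first inequality is an equality. By the
previous case $Ph=\kappa_{K,\xi}$, and $g$ is again a positive multiple of
$|\kappa_{K,\xi}|^{p'-2}\kappa_{K,\xi}$.
\end{proof}

\begin{remark}{\rm
The upper bound of \cite{as} is $2\gamma_{p'}$, so it differs from the exact value by the factor
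$\gamma_p$. On $L^4(\bd)$, for the quaternions, that bound is $1.363\ldots$, interpolation between
$L^2$ and $L^\infty$ gives $1.154\ldots$, and the norm is
$2\cdot3^{-1/4}(3/5)^{3/4}=1.036\ldots$}
\end{remark}

\begin{example}{\rm
For the quaternions, Theorem \ref{pq} says that $\Pi$ is a contraction from $L^p$ to $L^q$, $q\le p$,
exactly when $(q+1)(p'+1)\le9$, and that case 2 occurs when $qp'\ge4$. Take $p=\infty$. Then the norm
equals $1$ for $q\le7/2$ and equals $\frac43(2/(q+2))^{1/q}$ for $q\ge4$. For $7/2<q<4$ it is
strictly larger than both these numbers.}
\end{example}

\section{Some related projections}

The projection $\Pi$ is singled out by the scalar product of $L^2$, and one may ask whether another
projection behaves better on $L^p$. We show that this is not so, by the averaging method of Rudin
\cite{rudin}.

\begin{theorem}\label{minimal}
Let $1<p<\infty$. Every bounded real linear projection of $L^p(\bd)$ onto its subspace of slice
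functions has norm at least $2\gamma_p\gamma_{p'}$.
\end{theorem}
\begin{proof}
Let $\Pi_1$ be such a projection. Regard $g\in L^p(\si)$ as a function on $\bd$ independent of $t$,
and put $P_1g=\pi^{-1}\int_0^\pi(\Pi_1g)_t\,dt$. Then $P_1$ is a projection of $L^p(\si)$ onto $W$,
and $\|P_1\|\le\|\Pi_1\|$.

Let $\Lambda$ be the compact group of orthogonal operators on $\al$ generated by the products $IJ$,
with $I,J\in\si$. By (\ref{cliff}), $JvJ^{-1}=2\langle v,J\rangle J-v$ for $v\in V$. Hence $\Lambda$
acts on $\si$ by conjugation, through the full rotation group. It acts isometrically on $L^p(\si)$
by
$$
(\rho\cdot g)(I)=\rho\,g(\rho^{-1}I\rho),
$$
and it sends $a+Ib$ to $\rho a+I\rho b$. Averaging the conjugates of $P_1$ over $\Lambda$, we obtain
a projection $P_2$ onto $W$ which commutes with $\Lambda$ and satisfies $\|P_2\|\le\|P_1\|$. By
Theorem \ref{pp} it suffices to prove that $P_2=P$.

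We claim that every linear map $\al\to L^{p'}(\si)$ commuting with $\Lambda$ takes values in $W$.
Such a map is given by an integrable function $I\mapsto L(I)$ with values in the real linear
operators on $\al$. After replacing $L(I)$ by the average of $\rho^{-1}L(\rho I\rho^{-1})\rho$ over
$\Lambda$, which changes it on a null set, we have
$$
L(\rho I\rho^{-1})=\rho L(I)\rho^{-1}\qquad\text{for all }\rho\in\Lambda,\ I\in\si .
$$
Fix orthogonal units $K,J_0\in\si$, and put $e=KJ_0$ and $L_\pm=\frac12(L(K)\pm L(-K))$. The products
$JJ'$ of units orthogonal to $K$ commute with $K$, and therefore with $L_\pm$. Since $eKe^{-1}=-K$,
the operator $e$ commutes with $L_+$ and anticommutes with $L_-$ and with $K$. The operator $e$ and
the products $JJ'$ generate an algebra which contains $\Lambda$. So $L_+$ and $L_1=K^{-1}L_-$ commute
with $\Lambda$. From $L(K)=L_++KL_1$ and the transitivity of $\Lambda$ we get $L(I)=L_++IL_1$ for all
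$I$, which proves the claim.

The adjoint $P_2^*:W\to L^{p'}(\si)$ commutes with $\Lambda$, and as a representation $W$ is the sum
of two copies of $\al$. By the claim $P_2^*W\subset W$. If $Pg=0$, it follows that
$(P_2g,u)=(g,P_2^*u)=0$ for all $u\in W$, so $P_2g=0$. Hence $P_2=P$.
\end{proof}

\subsection{The Szeg\H{o} projection}

The Hardy space $H^2$ is the closed subspace of $L^2(\bd)$ spanned by the functions $e^{Int}a$, with
$n\ge0$ and $a\in\al$. Its elements are the boundary values of the slice regular, or slice monogenic,
power series with square summable coefficients. The Szeg\H{o} projection $\Sz$ is the orthogonal
projection of $L^2(\bd)$ onto $H^2$. Its norm on $L^p$ is the supremum of
$\|\Sz\varphi\|_p/\|\varphi\|_p$ over the nonzero $\varphi\in L^2\cap L^p$.

We denote by $R_+$ the Riesz projection $\sum_{n\in\mathbb{Z}}c_ne^{int}\mapsto\sum_{n\ge0}c_ne^{int}$
on the circle. We use the theorem of Hollenbeck and Verbitsky \cite{hv}: {\it for $1<p<\infty$, the
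norm of $R_+$ on the space of complex valued $L^p$ functions is $1/\sin(\pi/p)$.} The same bound holds
for functions with values in $\cc^N$, because $|z|^p$ is a constant multiple of the average of
$|\sum_j z_j\bar\omega_j|^p$ over the unit vectors $\omega\in\cc^N$.

\begin{theorem}\label{szego}
For $1<p<\infty$,
$$
\|\Sz\|_{p,p}=\frac{2\gamma_p\gamma_{p'}}{\sin(\pi/p)} .
$$
\end{theorem}
\begin{proof}
For a fixed $I\in\si$ we let $x+iy\in\cc$ act on $\al$ as $x+yI$. As in the Splitting Lemma of
\cite{css}, the choice of an orthonormal basis over $\cc$ identifies $\al$ isometrically with
$\cc^N$. A function $\varphi\in L^2(\bd)$ has, for almost every $I$, the expansion
$$
\varphi(e^{It})=\sum_{n\in\mathbb{Z}}e^{Int}a_n(I),\qquad-\pi<t<\pi ,
$$
and $a_n(-I)=a_n(I)$. Hence
$$
R\varphi(e^{It})=\sum_{n\ge0}e^{Int}a_n(I)
$$
is a well defined function on $\bd$. The measure $\Sigma$ is the average over $I$ of the normalized
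arc length on these circles, and on each circle $R$ acts as $R_+$. Thus
$\|R\|_{p,p}\le1/\sin(\pi/p)$.

Since $a_n$ is even, formula (\ref{P}) gives $\Pi(e^{Int}a_n(I))=e^{Int}\int_\si a_n\,d\sigma$, as was
noted in \cite{as} for the quaternions. On the other hand
$\int_\si a_n\,d\sigma=\int_{\bd}e^{-Int}\varphi\,d\Sigma$ is the $n$-th coefficient of $\Sz\varphi$.
Therefore $\Sz=\Pi R$, and the upper bound follows from Theorem \ref{pp}.

For the lower bound, let $h\ne0$ be a complex trigonometric polynomial. Replacing $h(t)$ by
$e^{it}h(2t)$ changes neither $\|h\|_p$ nor $\|R_+h\|_p$, so we may assume that $h$ has no constant
term. Let $\chi\ne0$ be a real smooth function on the circle supported in $(0,\pi)$, and put
$\psi_\nu(t)=\chi(t)h(\nu t)$ for $\nu\in\mathbb{N}$. The Fourier series of $\chi$ converges
absolutely, hence
$$
R_+\psi_\nu(t)=\chi(t)\,(R_+h)(\nu t)+\varepsilon_\nu(t),\qquad\|\varepsilon_\nu\|_\infty\to0 .
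$$
Let $g$ be a bounded extremal function for $P$ on $L^p(\si)$, as in (\ref{test}), and define
$\varphi_\nu(e^{It})=\psi_\nu(t)g(I)$ for $0<t<\pi$. On the whole circle determined by $I$ we then
have
$$
\varphi_\nu(e^{It})=\psi_\nu(t)\,g(I)+\overline{\psi_\nu(-t)}\,g(-I).
$$
The operation $\psi(t)\mapsto\overline{\psi(-t)}$ conjugates the Fourier coefficients, so it commutes
with $R_+$. Since $\chi(-t)=0$ for $0<t<\pi$, for these $t$ we obtain
$$
R\varphi_\nu(e^{It})=\chi(t)\,(R_+h)(\nu t)\,g(I)+o(1),
$$
uniformly. By Proposition \ref{formula}, $P$ commutes with the action of the complex scalars, so
$$
\Sz\varphi_\nu(e^{It})=\chi(t)\,(R_+h)(\nu t)\,Pg(I)+o(1).
$$
For a continuous $2\pi$-periodic function $F$, the integral of $|\chi(t)|^pF(\nu t)$ tends to the
integral of $|\chi|^p$ times the mean of $F$. We apply this to $|h|^p$ and to $|R_+h|^p$ and conclude
that
$$
\lim_{\nu\to\infty}\frac{\|\Sz\varphi_\nu\|_p}{\|\varphi_\nu\|_p}
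=\frac{\|R_+h\|_p}{\|h\|_p}\cdot\frac{\|Pg\|_p}{\|g\|_p}
=2\gamma_p\gamma_{p'}\,\frac{\|R_+h\|_p}{\|h\|_p}.
$$
Taking the supremum over $h$ completes the proof.
\end{proof}

\begin{remark}{\rm
For $\al=\cc$ the sphere $\si$ has two points and $\Pi$ is the identity, so that only the factor
$1/\sin(\pi/p)$ is present. For the algebras considered here, the additional factor
$2\gamma_p\gamma_{p'}$ is larger than $1$ for every $p\ne2$, by Corollary \ref{H}. As $p\to\infty$ it
tends to $4/\pi$ for $\rr_2$, to $4/3$ for $\hh$ and $\rr_3$, and to $320/231$ for $\oo$ and
$\rr_7$.}
\end{remark}

\begin{thebibliography}{99}

\bibitem{as} N. Arcozzi, G. Sarfatti, {\em The orthogonal projection on slice functions on the
quaternionic sphere}, arXiv:1501.02088.

\bibitem{boyd} D.W. Boyd, {\em The power method for $\ell^p$ norms}, Linear Algebra Appl., {\bf 9}
(1974), 95--101.

\bibitem{css} F. Colombo, I. Sabadini, D.C. Struppa, {\em Slice monogenic functions}, Israel J.
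Math., {\bf 171} (2009), 385--403.

\bibitem{dgs} C. de Fabritiis, G. Gentili, G. Sarfatti, {\em Quaternionic Hardy spaces},
arXiv:1404.1234.

\bibitem{gs} G. Gentili, D.C. Struppa, {\em A new theory of regular functions of a quaternionic
variable}, Adv. Math., {\bf 216} (2007), 279--301.

\bibitem{gp} R. Ghiloni, A. Perotti, {\em Slice regular functions on real alternative algebras},
Adv. Math., {\bf 226} (2011), 1662--1691.

\bibitem{gk} W.E. Gryc, T. Kemp, {\em Duality in Segal--Bargmann spaces}, J. Funct. Anal., {\bf 261}
(2011), 1591--1623.

\bibitem{helgason} S. Helgason, {\em Groups and Geometric Analysis}, Academic Press, Orlando, 1984.

\bibitem{hv} B. Hollenbeck, I.E. Verbitsky, {\em Best constants for the Riesz projection},
J. Funct. Anal., {\bf 175} (2000), 370--392.

\bibitem{jpr} S. Janson, J. Peetre, R. Rochberg, {\em Hankel forms and the Fock space}, Rev. Mat.
Iberoamericana, {\bf 3} (1987), 61--138.

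\bibitem{rudin} W. Rudin, {\em Projections on invariant subspaces}, Proc. Amer. Math. Soc., {\bf 13}
(1962), 429--432.

\bibitem{sarfatti} G. Sarfatti, {\em Quaternionic Hankel operators and approximation by slice regular
functions}, arXiv:1501.02079.

\end{thebibliography}
\end{document}
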